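\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\cf}{\mathsf{cf}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\RO}{\mathsf{RO}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\im}{\mathsf{im}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{Remote points in products with a discrete space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show in \textsf{ZFC} that for every space $X$ there is a cardinal $\kappa$
such that the product of $X$ with the discrete space $\kappa$ has a remote
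point. This answers a question of Dow. The cardinal $2^{\pi w(X)}$ always
works, while for a certain compact space of weight $\omega_1$ the least such
$\kappa$ can be forced to be arbitrarily large.
\end{abstract}

\section{Introduction}

A \emph{remote point} of a space\footnote{By a space we mean a nonempty
Tychonoff space.} $Y$ is a point of $\beta Y\setminus Y$ that lies in the
closure of no nowhere dense subset of $Y$. Fine and Gillman \cite{FG} found
such points for the real line under the \emph{Continuum Hypothesis}
(\textsf{CH}), and van Douwen \cite{vD} used them to exhibit topologically
different points in \v{C}ech-Stone remainders (see \cite{BS} for recent work).
The typical test spaces are sums of countably many compact spaces, and these
may fail to have remote points. It is natural to ask whether the failure can
always be repaired by taking more summands:

\begin{center}
\textit{Is there, for every space $X$, a cardinal $\kappa$ such that}

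\textit{$\kappa\times X$ has remote points?}
\end{center}

Here $\kappa$ has the discrete topology. For compact $X$, this is Question 3 in
Dow's chapter of \emph{Open Problems in Topology} \cite{DowQ}. It appears for
arbitrary $X$ in \cite{Pearl}. The following results form its background.

\begin{theorem}[van Douwen \cite{vD}, Chae, Smith \cite{CS}]
Non-pseudocompact spaces of countable $\pi$-weight have remote points.
\end{theorem}

\begin{theorem}[Kunen, van Mill, Mills \cite{KvMM}]
Under \textsf{CH}, non-pseudocompact spaces of weight $\omega_1$ have remote
points.
\end{theorem}

\begin{theorem}[van Douwen, van Mill \cite{vDvM}]
There is a locally compact, $\sigma$-compact, non-compact space without remote
points.
\end{theorem}

\begin{theorem}[Dow \cite{Dow84}]
Non-pseudocompact ccc spaces of $\pi$-weight $\omega_1$ have remote points. It
is consistent that ``ccc'' cannot be omitted.
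\end{theorem}

\begin{theorem}[Dow \cite{Dow89}]\label{Sacks}
After adding $\omega_2$ side-by-side Sacks reals to a model of \textsf{CH},
there is a separable non-pseudocompact space without remote points.
\end{theorem}

\begin{theorem}[Dow, Peters \cite{DP}]\label{DowPeters}
If $2^\kappa=\kappa^+$ for arbitrarily large $\kappa$, then for every compact
$X$ there is $\kappa$ such that $\kappa\times X$ has remote points.
\end{theorem}

Theorem \ref{DowPeters} is the best earlier answer that we know of. Relative to
large cardinals, its hypothesis can fail \cite{FW}. Our main result gives a
positive answer in \textsf{ZFC}.\footnote{The terminology is explained in
Sections \ref{SecNotation} to \ref{SecMeasure}.}

\begin{theorem}\label{Main}
Let $X$ be a space and $\kappa$ an infinite cardinal with
$\kappa^{c(X)}=\kappa$. Each of the following implies that $\kappa\times X$ has
a remote point:
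\begin{enumerate}
\item $\pi w(X)\leq2^\kappa$.
\item $X$ has a strictly positive measure and $\pi w(X)<(2^\kappa)^{+\omega}$.
\end{enumerate}
In particular, $\kappa\times X$ has a remote point for $\kappa=2^{\pi w(X)}$.
\end{theorem}

We also show that the exponential cannot be avoided. Let $K$ be the countable
power of the one-point compactification of the discrete space $\omega_1$. The
least $\kappa$ such that $\kappa\times K$ has a remote point can be made
arbitrarily large by ccc forcing and, starting from an inaccessible cardinal,
equal to $2^{\omega_1}$ (Corollary \ref{Sharp}). For $\kappa=\omega$, our
method gives the following:

\begin{theorem}\label{Countable}
Assume that $\mathfrak d=\mathfrak c$, or that the universe is obtained by
adding fewer than $\aleph_\omega$ random reals to a model of \textsf{CH}. Then
every non-pseudocompact space with a strictly positive measure and
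$\pi$-weight less than $\mathfrak c^{+\omega}$ has a remote point.
\end{theorem}

This covers all separable non-pseudocompact spaces, so Theorem \ref{Sacks} is
false with random reals in place of Sacks reals. Dow conjectured in \cite{DowQ}
that \textsf{CH} gives remote points for non-pseudocompact ccc spaces of weight
less than $\aleph_\omega$. Theorem \ref{Countable} confirms this for spaces
with a strictly positive measure; we make no such claim for arbitrary ccc
spaces.

Our method comes from the proof by Dow and Guzm\'an \cite{DG} that, in certain
Cohen models, $\omega^*$ is not covered by nowhere dense \textsf{P}-sets (see
also \cite{DowP} and \cite{DGrandom}). They give each requirement an ordinal
height, meet it with the set indexed by that height, and check that these sets
are centered by going through the heights in increasing order. When there are
more requirements than heights, they analyze how the supports of the
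requirements intersect and then move the supports by a permutation. We carry
this out with nowhere dense sets as the requirements, at an arbitrary cardinal
and without \textsf{CH}. The height argument gives the first part of Theorem
\ref{Main}. The analysis of supports is needed for the second part and for
Theorem \ref{Countable}. The role of \textsf{CH} is taken by independent
functions, used as in Shelah's proof of the isomorphism theorem for ultrapowers
\cite{Shelah}. No result of \cite{DG} is assumed.

The next three sections contain preliminaries. In Section \ref{SecScales} we
present the height argument in its simplest form, and use it to characterize
the cardinals that work for all spaces of a given $\pi$-weight. Section
\ref{SecTypes} deals with intersections of supports and Section
\ref{SecHeights} with the required ultrafilters. Theorems \ref{Main} and
\ref{Countable} are proved in Section \ref{SecMain}, and the lower bound in
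Section \ref{SecLower}. Some problems are listed at the end.

\section{Notation}\label{SecNotation}

The letters $\kappa,\lambda,\mu,\theta$ denote infinite cardinals,
$\kappa^{+l}$ is the $l$-th successor of $\kappa$, and ${}^\kappa\theta$ is the
set of functions from $\kappa$ to $\theta$. Eventual domination on
${}^\omega\omega$ is written $\leq^*$. As usual, $\mathfrak d$ is the
dominating number and $\mathfrak c=2^\omega$.

For a space $X$, we write $c(X)$ for its cellularity and $\pi w(X)$ for its
$\pi$-weight (both are taken to be at least $\omega$). Its regular open algebra
is $\RO(X)$. Finite meets in $\RO(X)$ are intersections, and
$|\RO(X)|\leq\pi w(X)^{c(X)}$. Let $K_\lambda$ be the countable power of the
one-point compactification of the discrete space $\lambda$. For
$s\in\lambda^{<\omega}$, the \emph{cone} $[s]$ is the set of points of
$K_\lambda$ that extend $s$. The cones are clopen and form a $\pi$-base.

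\begin{definition}
A $(\kappa,\theta)$\emph{-slalom} is a function
$H:\kappa\longrightarrow[\theta]^{<\omega}$. For an ultrafilter $\U$ on
$\kappa$, slaloms $H,H'$ and $h\in{}^\kappa\theta$, we write:
\begin{enumerate}
\item $h\in_\U H$ if $\{\xi\mid h(\xi)\in H(\xi)\}\in\U$.
\item $H\subseteq_\U H'$ if $\{\xi\mid H(\xi)\subseteq H'(\xi)\}\in\U$.
\end{enumerate}
\end{definition}

The relations $\leq_\U$ and $<_\U$ on ${}^\kappa\theta$ are defined in the same
way, and $\cf({}^\kappa\theta/\U)$ is the cofinality of the resulting linear
order.

\section{Review on remote points}

Two subsets of a space $Y$ are \emph{completely separated} if some continuous
$f:Y\longrightarrow[0,1]$ is $1$ on the first and $0$ on the second. Their
closures in $\beta Y$ are then disjoint.

\begin{definition}
Let $Y$ be a space.
\begin{enumerate}
\item A $\kappa$\emph{-frame} in $Y$ is a sequence
$\langle Y_\xi\mid\xi<\kappa\rangle$ of nonempty open sets such that each point
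of $Y$ has a neighborhood meeting $Y_\xi$ for at most one $\xi$.
\item Given a frame and a nowhere dense $N\subseteq Y$, a nonempty open set
$O\subseteq Y_\xi$ \emph{avoids} $N$ if it is completely separated from
$N\cup(Y\setminus Y_\xi)$.
\end{enumerate}
\end{definition}

In $\kappa\times X$ we always use the frame $Y_\xi=\{\xi\}\times X$. A
non-pseudocompact space has an $\omega$-frame, obtained by pulling back
suitable intervals under an unbounded continuous function.

Every nonempty open $O\subseteq Y_\xi$ contains a member of $\RO(Y_\xi)$ that
avoids $N$. Indeed, take a continuous $f:Y\longrightarrow[0,1]$ that attains
the value $1$ and vanishes outside $O\setminus\overline N$, and use the
interior of $f^{-1}([1/2,1])$. All our remote points will come from the next
standard lemma.

\begin{lemma}\label{Centered}
Fix a $\kappa$-frame in $Y$. For each nowhere dense $N\subseteq Y$ and
$\xi<\kappa$, let $W_N(\xi)$ be a finite (possibly empty) union of subsets of
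$Y_\xi$ that avoid $N$. Assume that for all $N_0,\dots,N_n$ there are
infinitely many $\xi$ with $\bigcap_{i\leq n}W_{N_i}(\xi)\neq\emptyset$. Then
$Y$ has a remote point.
\end{lemma}

\begin{proof}
Let $W_N=\bigcup_{\xi<\kappa}W_N(\xi)$. For each $\xi$ there is a continuous
$f_\xi:Y\longrightarrow[0,1]$ that is $1$ on $W_N(\xi)$ and $0$ on
$N\cup(Y\setminus Y_\xi)$. By the definition of a frame, $\sum_\xi f_\xi$ is
continuous, so $W_N$ and $N$ are completely separated.

The sets $W_N\setminus\bigcup_{\xi\in F}Y_\xi$, for $N$ nowhere dense and $F$
finite, have the finite intersection property. Let $p\in\beta Y$ be in the
closure of all of them. Then $p$ is in the closure of no nowhere dense set.
Each neighborhood of $p$ meets infinitely many $Y_\xi$, so $p\notin Y$.
\end{proof}

\section{Review on measure algebras}\label{SecMeasure}

A space $X$ \emph{has a strictly positive measure} if there is a finitely
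additive probability measure on $\RO(X)$ that vanishes only at $\emptyset$.
Such a space is ccc, and the property passes to nonempty open subspaces. A
separable space has it, because the nonzero elements of $\RO(X)$ are then
covered by countably many ultrafilters. Its $\pi$-weight is at most
$\mathfrak c$.

For an infinite set $I$, let $\mathbb B(I)$ be the measure algebra of the
product measure on $2^I$. An injection $s:J\longrightarrow I$ induces an
embedding $s_*:\mathbb B(J)\longrightarrow\mathbb B(I)$, which sends the class
of $E$ to the class of $\{x\in2^I\mid x\circ s\in E\}$. The following facts can
be found in \cite{Fremlin}.

\begin{proposition}\label{MeasureFacts}
Let $|I|\geq\kappa$.
\begin{enumerate}
\item If $\pi$ is a permutation of $I$, then $\pi_*$ is an automorphism of
$\mathbb B(I)$, and $\pi_*\circ s_*=(\pi\circ s)_*$ for every injection $s$
into $I$.
\item Any $\kappa$ elements of $\mathbb B(I)$ lie in the image of $s_*$ for
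some injection $s:\kappa\longrightarrow I$. Moreover,
$|\mathbb B(\kappa)|\leq\kappa^\omega$.
\item If $X$ has a strictly positive measure and $|\RO(X)|\leq|I|$, then
$\RO(X)$ embeds, as a Boolean algebra, into $\mathbb B(I)$.
\end{enumerate}
\end{proposition}

For the third point, the given measure induces a Radon measure on the Stone
space of $\RO(X)$. Its measure algebra contains $\RO(X)$ and has Maharam type
at most $|I|$, so it embeds into $\mathbb B(I)$ by Maharam's theorem. The
embedding of $\RO(X)$ need not preserve infinite joins.

We use three facts about forcing with $\mathbb B(I)$ (see \cite{Kunen}). Every
real in the extension has a name $t_*(\dot r)$, where
$t:\omega\longrightarrow I$ is injective and $\dot r$ is a nice
$\mathbb B(\omega)$-name. A statement forced by the trivial condition remains
forced when an automorphism is applied to its names. Finally, for each name
$\dot h$ for an element of ${}^\omega\omega$, there is $f$ in the ground model
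such that $\dot h\leq^*f$ is forced by the trivial condition.

\section{Remote points and scales}\label{SecScales}

We begin with the simplest use of heights. The hypothesis that makes it work
turns out to be necessary as well, which will give the lower bound of Section
\ref{SecLower}. For $\kappa=\omega$ and $\lambda=\omega_1$, the link between
remote points and scales of functions goes back to \cite{Dow84}.

\begin{definition}
Let $\lambda$ be uncountable. A $(\kappa,\lambda)$\emph{-scale} consists of an
ultrafilter $\U$ on $\kappa$ and a sequence
$\langle H_\alpha\mid\alpha<\mu\rangle$ of $(\kappa,\lambda)$-slaloms, with
$\mu$ regular, such that:
\begin{enumerate}
\item $H_\alpha\subseteq_\U H_\beta$ whenever $\alpha<\beta$.
\item For every $(\kappa,\lambda)$-slalom $H$ there is $\alpha$ with
$H\subseteq_\U H_\alpha$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{ScaleLength}
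For a scale as above, $\cf({}^\kappa\omega/\U)=\cf({}^\kappa\omega_1/\U)=\mu$.
In particular, $\mu$ is uncountable and $\U$ is non-principal.
\end{lemma}

\begin{proof}
Let $\theta\in\{\omega,\omega_1\}$. The functions
$\xi\mapsto\max(\{0\}\cup(H_\alpha(\xi)\cap\theta))$ form a nondecreasing
cofinal $\mu$-sequence in ${}^\kappa\theta/\U$. This order has no maximum, so
its cofinality is $\mu$. Countable subsets of ${}^\kappa\omega_1$ are bounded,
so $\mu>\omega$. For a principal ultrafilter the two cofinalities would be
$\omega$ and $\omega_1$.
\end{proof}

\begin{theorem}\label{Criterion}
For $\lambda$ uncountable, the following are equivalent:
\begin{enumerate}
\item $\kappa\times X$ has a remote point whenever $\pi w(X)\leq\lambda$.
\item $\kappa\times K_\lambda$ has a remote point.
\item There is a $(\kappa,\lambda)$-scale.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly 1 implies 2. To see that 3 implies 1, fix a scale and a $\pi$-base
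$\{P_j\mid j<\lambda\}$ of $X$, listed with repetitions if needed. For each
nowhere dense $N\subseteq\kappa\times X$, choose
$d_N:\kappa\times\lambda\longrightarrow\lambda$ such that
$P_{d_N(\xi,j)}\subseteq P_j$ and $\{\xi\}\times P_{d_N(\xi,j)}$ avoids $N$.
For a slalom $H$, let $d_N[H]$ be the slalom
$\xi\mapsto\{d_N(\xi,j)\mid j\in H(\xi)\}$.

Let $\chi$ be a large regular cardinal. Since $\mu$ is regular and uncountable,
there is an elementary submodel $M_N$ of $\mathsf H(\chi)$ that has $d_N$ and
the scale as elements and whose \emph{height} $\delta_N=M_N\cap\mu$ is an
ordinal below $\mu$. Define
\[
W_N(\xi)=\{\xi\}\times\bigcup\{P_{d_N(\xi,j)}\mid j\in H_{\delta_N}(\xi)\}.
\]
Take $N_0,\dots,N_n$, listed so that their heights satisfy
$\delta_0\leq\dots\leq\delta_n$. Let $h_0$ be constantly $0$, and let
$h_{i+1}(\xi)=d_{N_i}(\xi,h_i(\xi))$.

\begin{claim}
For each $i\leq n$ there is $\beta_i<\delta_i$ with $h_i\in_\U H_{\beta_i}$.
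\end{claim}

For $i=0$ this holds by elementarity, as $h_0\in M_{N_0}$. Suppose that $i<n$
and that $\beta_i$ has been found. Then $d_{N_i}[H_{\beta_i}]\in M_{N_i}$, so
there is $\beta_{i+1}<\delta_i\leq\delta_{i+1}$ with
$h_{i+1}\in_\U d_{N_i}[H_{\beta_i}]\subseteq_\U H_{\beta_{i+1}}$. The claim
follows.

Hence, for $\U$-almost all $\xi$, we have $h_i(\xi)\in H_{\delta_i}(\xi)$ for
every $i\leq n$. For these $\xi$, each $W_{N_i}(\xi)$ contains
$\{\xi\}\times P_{h_{n+1}(\xi)}$. Lemma \ref{Centered} gives a remote point.

It remains to show that 2 implies 3. Let $p$ be a remote point of
$Y=\kappa\times K_\lambda$, and let $\U$ be the ultrafilter of all
$B\subseteq\kappa$ such that $p$ is in the closure of $B\times K_\lambda$. Call
$D=\langle D_\xi\mid\xi<\kappa\rangle$ \emph{dense} if each $D_\xi$ is a subset
of $\lambda^{<\omega}$ whose cones have dense union. For such a $D$, the
complement of $\bigcup\{\{\xi\}\times[s]\mid\xi<\kappa,\ s\in D_\xi\}$ in $Y$
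is nowhere dense, so it misses a closed neighborhood $Z_D$ of $p$ in $\beta Y$.
By compactness there are finite sets $F^D_\xi\subseteq D_\xi$ with
\[
Z_D\cap(\{\xi\}\times K_\lambda)\subseteq
\{\xi\}\times\bigcup\{[s]\mid s\in F^D_\xi\}.
\]
If $D$ and $D'$ are dense, then $p$ is in the closure of
$Z_D\cap Z_{D'}\cap Y$. So for $\U$-almost all $\xi$, some member of $F^D_\xi$
is comparable with some member of $F^{D'}_\xi$.

We use two kinds of dense sequences:
\begin{enumerate}
\item For $f\in{}^\kappa\omega$, let $D_\xi$ consist of the sequences of length
$f(\xi)$. Define $H^f(\xi)=\bigcup\{\im(s)\mid s\in F^D_\xi\}$.
\item For a slalom $H$, let $D'_\xi=\{s\mid H(\xi)\subseteq\im(s)\}$. Choose
$f_H(\xi)\in\omega$ above the lengths of all members of $F^{D'}_\xi$.
\end{enumerate}
If $f_H\leq_\U f$, then for $\U$-almost all $\xi$ a member of $F^D_\xi$ extends
a member of $F^{D'}_\xi$, and therefore $H\subseteq_\U H^f$. Let
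$\langle f_\alpha\mid\alpha<\mu\rangle$ be increasing and cofinal in
${}^\kappa\omega/\U$, with $\mu$ regular. We have shown that every slalom $H$
satisfies $H\subseteq_\U H^{f_\alpha}$ for all large enough $\alpha$. By the
regularity of $\mu$, the sequence $\langle H^{f_\alpha}\mid\alpha<\mu\rangle$
has a $\subseteq_\U$-increasing subsequence of length $\mu$, and this is a
scale.
\end{proof}

Suppose that $2^\kappa=\kappa^+$. Modulo a regular ultrafilter on $\kappa$, any
$\kappa$ slaloms have an upper bound, so there is a $(\kappa,\kappa^+)$-scale.
This recovers Theorem \ref{DowPeters}.

Theorem \ref{Criterion} already answers Dow's question if one quotes Shelah's
theorem that elementarily equivalent structures have isomorphic ultrapowers
\cite{Shelah}. A countable elementary substructure of
$([\lambda]^{<\omega},\subseteq)$ has a cofinal chain, and so do its
ultrapowers. Thus some ultrapower of $[\lambda]^{<\omega}$ has a cofinal chain,
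which gives a scale. In the next three sections we give a direct proof with the
better bounds of Theorem \ref{Main}, in which $\pi w(X)$ may be much larger
than $\kappa$.

\section{On intersections of supports}\label{SecTypes}

Fix $\kappa$ and write $\lambda_l=(2^\kappa)^{+l}$ for $l\in\omega$. We will
divide the $\kappa$-sequences in $\lambda_l$ into $2^\kappa$ classes, so that
members of two given classes can overlap in only $\kappa$ ways. This plays the
part of the decisive partitions of \cite{DG}. The proof uses the same two tools
as theirs: closures of sets of ordinals, and injections that lower $l$ by one.

\begin{definition}
The \emph{overlap} of two partial functions $s,t$ on $\kappa$ is
\[
E(s,t)=\{(\eta,\zeta)\in\dom(s)\times\dom(t)\mid s(\eta)=t(\zeta)\}.
\]
\end{definition}

\begin{proposition}\label{Types}
For each $l\in\omega$ there is a function $\tp_l$, defined on the partial
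functions from $\kappa$ to $\lambda_l$, such that:
\begin{enumerate}
\item $\tp_l$ takes at most $2^\kappa$ values.
\item For any two values $\sigma$ and $\tau$, the set
\[
\mathcal E_l(\sigma,\tau)=\{E(s,t)\mid\tp_l(s)=\sigma,\ \tp_l(t)=\tau\}
\]
has size at most $\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $l$. Since $(2^\kappa)^\kappa=2^\kappa$, we can take
$\tp_0(s)=s$.

Suppose that $\tp_l$ is given. For each $\beta<\lambda_{l+1}$, fix an injection
$g_\beta:\beta+1\longrightarrow\lambda_l$. Let $s$ be a partial function from
$\kappa$ to $\lambda_{l+1}$. The closure of $\im(s)$ in the ordinals is a
subset of $\lambda_{l+1}$ of size at most $\kappa$. Let
$\langle\beta^s_i\mid i<o_s\rangle$ be its increasing enumeration, so
$o_s<\kappa^+$. For $i<o_s$ let $s_i=g_{\beta^s_i}\circ s$, which is defined at
those $\eta\in\dom(s)$ with $s(\eta)\leq\beta^s_i$. Put
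\[
\tp_{l+1}(s)=\langle\tp_l(s_i)\mid i<o_s\rangle.
\]
There are at most $\kappa^+\cdot(2^\kappa)^\kappa=2^\kappa$ such sequences.

Now let $\tp_{l+1}(s)=\sigma$ and $\tp_{l+1}(t)=\tau$, and assume that
$E(s,t)\neq\emptyset$. The ordinal $\beta=\sup(\im(s)\cap\im(t))$ belongs to
the closures of both images, say $\beta=\beta^s_i=\beta^t_j$. All common values
of $s$ and $t$ are in the domain of the injection $g_\beta$, so
$E(s,t)=E(s_i,t_j)$. It follows that
\[
\mathcal E_{l+1}(\sigma,\tau)\subseteq\{\emptyset\}\cup
\bigcup\{\mathcal E_l(\sigma(i),\tau(j))\mid i\in\dom(\sigma),\
j\in\dom(\tau)\},
\]
and the right side has size at most $\kappa$.
\end{proof}

Overlaps determine a finite sequence of supports up to a permutation:

\begin{lemma}\label{Permutation}
Let $|I|>\kappa$, and let $s_i,s'_i:\kappa\longrightarrow I$ be injections for
$i\leq n$. If $E(s_i,s_j)=E(s'_i,s'_j)$ for all $i,j\leq n$, then there is a
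permutation $\pi$ of $I$ with $\pi\circ s_i=s'_i$ for all $i\leq n$.
\end{lemma}

\begin{proof}
By the hypothesis, the map $s_i(\eta)\mapsto s'_i(\eta)$ is well defined and
injective. The complements of its domain and of its image have size $|I|$, so
it extends to a permutation.
\end{proof}

\section{Ultrafilters and heights}\label{SecHeights}

Throughout this section, $\langle Y_\xi\mid\xi<\kappa\rangle$ is a frame in a
space $Y$ with $c(Y_\xi)\leq\theta$ for all $\xi$, and all slaloms are
$(\kappa,\theta)$-slaloms.

\begin{definition}
\begin{enumerate}
\item A \emph{system} is a function $A$ on $\kappa\times\theta$ such that, for
each $\xi$, the sets $A(\xi,j)$ are nonempty members of $\RO(Y_\xi)$ whose
union is dense in $Y_\xi$.
\item Given systems $A_0,\dots,A_n$, define $h_0,\dots,h_n\in{}^\kappa\theta$
recursively: $h_i(\xi)$ is the least $j$ such that
\[
A_0(\xi,h_0(\xi))\cap\dots\cap A_{i-1}(\xi,h_{i-1}(\xi))\cap A_i(\xi,j)
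\neq\emptyset.
\]
The \emph{trace} of the sequence is $\tr(A_0,\dots,A_n)=h_n$.
\end{enumerate}
\end{definition}

The required $j$ exists by density. The height argument now takes this form:

\begin{proposition}\label{Heights}
Suppose that each system $A$ is given an ordinal $\delta(A)$. Suppose also that
there are a non-principal ultrafilter $\U$ on $\kappa$ and slaloms $H_\alpha$
such that
\[
\tr(A_0,\dots,A_n)\in_\U H_{\delta(A_n)}\quad\text{whenever}\quad
\delta(A_0)\leq\dots\leq\delta(A_n).
\]
Then $Y$ has a remote point.
\end{proposition}

\begin{proof}
Let $N\subseteq Y$ be nowhere dense. For each $\xi$, take a maximal disjoint
family of members of $\RO(Y_\xi)$ that avoid $N$. It has size at most $\theta$
and its union is dense in $Y_\xi$. Listing these families, possibly with
repetitions, we get a system $A_N$. Define
\[
W_N(\xi)=\bigcup\{A_N(\xi,j)\mid j\in H_{\delta(A_N)}(\xi)\}.
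\]
Take $N_0,\dots,N_n$ with $\delta(A_{N_0})\leq\dots\leq\delta(A_{N_n})$, and
let $h_i=\tr(A_{N_0},\dots,A_{N_i})$. For $\U$-almost all $\xi$, the set
$\bigcap_{i\leq n}W_{N_i}(\xi)$ contains the nonempty set
$\bigcap_{i\leq n}A_{N_i}(\xi,h_i(\xi))$. Now apply Lemma \ref{Centered}.
\end{proof}

We turn to the construction of $\U$ and the slaloms.

\begin{definition}
The pair $(\kappa,\theta)$ is \emph{suitable} if either $\kappa^\theta=\kappa$,
or else $\kappa=\theta=\omega$ and $\mathfrak d=\mathfrak c$.
\end{definition}

We need the following form of a classical theorem.

\begin{theorem}[Engelking, Kar\l owicz \cite{EK}]\label{Independent}
If $\kappa^\theta=\kappa$, there are slaloms
$\langle Q_i\mid i<2^\kappa\rangle$ such that, for every partial function $q$
from $2^\kappa$ to $[\theta]^{<\omega}$ with $|q|\leq\theta$, the set
\[
\langle q\rangle=\{\xi<\kappa\mid Q_i(\xi)=q(i)\text{ for all }i\in\dom(q)\}
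\]
is nonempty.
\end{theorem}

The first case of the next lemma adapts the main combinatorial step of
\cite{Shelah}. The second is a familiar property of $\mathfrak d$, used in this
way by Canjar \cite{Canjar}.

\begin{lemma}\label{OneStep}
Let $(\kappa,\theta)$ be suitable. There is a family $\mathcal L$ of infinite
subsets of $\kappa$ such that:
\begin{enumerate}
\item $\kappa\in\mathcal L$, and $\mathcal L$ is closed under supersets.
\item Given fewer than $2^\kappa$ pairs $(B,H)$, where $B\in\mathcal L$ and $H$
is a slalom, there is a slalom $H'$ such that
$\{\xi\in B\mid H(\xi)\subseteq H'(\xi)\}\in\mathcal L$ for each of these
pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume first that $\kappa^\theta=\kappa$. We use the notation of Theorem
\ref{Independent}, and $q$ ranges over the partial functions described there.
Put $B\in\mathcal L$ if there is $S\in[2^\kappa]^{\leq\theta}$ such that
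$B\cap\langle q\rangle\neq\emptyset$ whenever $\dom(q)\cap S=\emptyset$. We
call $S$ a \emph{witness} for $B$. If $i\notin S$, then $Q_i$ takes every value
on $B$, so $B$ is infinite. The first point is clear.

\begin{claim}
Let $B\in\mathcal L$ and let $H$ be a slalom. For all but at most $\theta$ many
$i<2^\kappa$, we have $\{\xi\in B\mid H(\xi)=Q_i(\xi)\}\in\mathcal L$.
\end{claim}

Let $S$ be a witness for $B$. List $[\theta]^{<\omega}$ as
$\{a_j\mid j<\theta\}$, and let $B_j=\{\xi\in B\mid H(\xi)=a_j\}$. Suppose that
no $B_j$ is in $\mathcal L$. We choose $q_j$ by recursion on $j<\theta$. The
set $S\cup\bigcup_{k<j}\dom(q_k)$ has size at most $\theta$ and is not a
witness for $B_j$. So there is $q_j$ with domain disjoint from it such that
$B_j\cap\langle q_j\rangle=\emptyset$. Now $q=\bigcup_{j<\theta}q_j$ is a
function of size at most $\theta$, its domain misses $S$, and
$B\cap\langle q\rangle=\emptyset$. This contradicts the choice of $S$.

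So some $B_j$ has a witness $S'$. For $i\notin S'$, the set $S'\cup\{i\}$ is a
witness for $\{\xi\in B_j\mid Q_i(\xi)=a_j\}$, which proves the claim.

Since $\theta<2^\kappa$, fewer than $2^\kappa$ pairs exclude fewer than
$2^\kappa$ indices. We can take $H'=Q_i$ for any remaining $i$.

Now assume that $\kappa=\theta=\omega$ and $\mathfrak d=\mathfrak c$. Let
$\mathcal L=[\omega]^\omega$. For a pair $(B,H)$, define
$f_{B,H}(k)=\max(\{0\}\cup H(b))$, where $b=\min(B\setminus k)$. There is an
increasing $f\in{}^\omega\omega$ such that $f\not\leq^*f_{B,H}$ for each of the
given pairs. Let $H'(k)=\{0,\dots,f(k)\}$. Whenever $f(k)>f_{B,H}(k)$, we have
$H(b)\subseteq H'(b)$ for $b=\min(B\setminus k)$, so there are infinitely many
such $b\in B$.
\end{proof}

\begin{definition}
The frame is \emph{tame} if the systems can be divided into at most $2^\kappa$
classes so that, for every finite sequence of classes $C_0,\dots,C_n$, the set
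\[
\{\tr(A_0,\dots,A_n)\mid A_0\in C_0,\dots,A_n\in C_n\}
\]
has size at most $\kappa$.
\end{definition}

\begin{theorem}\label{Tame}
If $(\kappa,\theta)$ is suitable and the frame is tame, then $Y$ has a remote
point.
\end{theorem}

\begin{proof}
Index the classes by distinct ordinals below $2^\kappa$, and let $\delta(A)$ be
the index of the class of $A$. For $\alpha<2^\kappa$, let $\mathcal T_\alpha$
be the set of traces of finite sequences of systems $A$ with
$\delta(A)\leq\alpha$. By tameness, $|\mathcal T_\alpha|\leq|\alpha|+\kappa$.

Take $\mathcal L$ from Lemma \ref{OneStep}. We choose slaloms $H_\alpha$ by
recursion on $\alpha<2^\kappa$ so that all finite intersections of the sets
\[
B_{\alpha,h}=\{\xi\mid h(\xi)\in H_\alpha(\xi)\}\qquad
(\alpha<2^\kappa,\ h\in\mathcal T_\alpha)
\]
belong to $\mathcal L$. At step $\alpha$, consider all pairs $(B,H)$ of the
following form:
\begin{enumerate}
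\item $B$ is $\kappa$ or a finite intersection of sets $B_{\beta,h}$ with
$\beta<\alpha$ and $h\in\mathcal T_\beta$.
\item $H(\xi)=\{h(\xi)\mid h\in F\}$ for a finite
$F\subseteq\mathcal T_\alpha$.
\end{enumerate}
Each such $B$ is in $\mathcal L$ by the recursion hypothesis, and there are at
most $|\alpha|+\kappa<2^\kappa$ pairs. Let $H_\alpha$ be the slalom that Lemma
\ref{OneStep} provides for them. This preserves the recursion hypothesis.

The members of $\mathcal L$ are infinite, so some non-principal ultrafilter
contains every $B_{\alpha,h}$. Proposition \ref{Heights} now applies.
\end{proof}

\section{Remote points in products}\label{SecMain}

It remains to find tame frames.

\begin{proposition}\label{TameFrames}
Let $\langle Y_\xi\mid\xi<\kappa\rangle$ be a frame. It is tame in each of the
following cases:
\begin{enumerate}
\item $\theta\leq\kappa$, and every $Y_\xi$ satisfies $c(Y_\xi)\leq\theta$ and
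$\pi w(Y_\xi)\leq2^\kappa$.
\item $\theta=\omega$, and there is $l\in\omega$ such that every $Y_\xi$ has a
strictly positive measure and $\pi w(Y_\xi)\leq(2^\kappa)^{+l}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first case $|\RO(Y_\xi)|\leq2^\kappa$, so there are at most $2^\kappa$
systems and each can form its own class.

In the second case, let $I=(2^\kappa)^{+l}$. By Hausdorff's formula,
$|\RO(Y_\xi)|\leq|I|^\omega=|I|$. Use Proposition \ref{MeasureFacts} to fix
Boolean embeddings $e_\xi:\RO(Y_\xi)\longrightarrow\mathbb B(I)$. For each
system $A$, the same proposition gives an injection
$s_A:\kappa\longrightarrow I$ and a function
$\hat A:\kappa\times\omega\longrightarrow\mathbb B(\kappa)$ such that
\[
e_\xi(A(\xi,j))=(s_A)_*(\hat A(\xi,j))\quad\text{for all }\xi\text{ and }j.
\]
Classify the systems by the pair $(\tp_l(s_A),\hat A)$. There are at most
$2^\kappa$ classes.

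\begin{claim}
Assume that $A_i$ and $A'_i$ are in the same class for each $i\leq n$, and that
$E(s_{A_i},s_{A_k})=E(s_{A'_i},s_{A'_k})$ for all $i,k\leq n$. Then
$\tr(A_0,\dots,A_n)=\tr(A'_0,\dots,A'_n)$.
\end{claim}

By Lemma \ref{Permutation}, there is a permutation $\pi$ of $I$ with
$\pi\circ s_{A_i}=s_{A'_i}$ for all $i$. Since $\hat A_i=\hat A'_i$, the
automorphism $\pi_*$ sends $e_\xi(A_i(\xi,j))$ to $e_\xi(A'_i(\xi,j))$ for all
$i$, $\xi$ and $j$. Hence, for any $j_0,\dots,j_m$ with $m\leq n$, the set
$\bigcap_{i\leq m}A_i(\xi,j_i)$ is empty exactly when
$\bigcap_{i\leq m}A'_i(\xi,j_i)$ is empty. The traces are computed from this
information alone, so the claim holds.

Once the classes of $A_0,\dots,A_n$ are fixed, Proposition \ref{Types} leaves
at most $\kappa$ possibilities for each of the finitely many overlaps. By the
claim, there are at most $\kappa$ traces.
\end{proof}

The two theorems of the introduction now follow.
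\medskip

\begin{proof}[Proof of Theorem \ref{Main}]
Let $\theta=c(X)$. The pair $(\kappa,\theta)$ is suitable and $\theta<\kappa$.
In both cases the frame $\langle\{\xi\}\times X\mid\xi<\kappa\rangle$ is tame
by Proposition \ref{TameFrames}, so Theorem \ref{Tame} gives a remote point.
For the last assertion, $c(X)\leq\pi w(X)$ implies that $\kappa=2^{\pi w(X)}$
satisfies $\kappa^{c(X)}=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Countable}]
Let $Y$ be the given space, fix an $\omega$-frame in it, and let
$\kappa=\theta=\omega$. If $\mathfrak d=\mathfrak c$, apply Proposition
\ref{TameFrames} and Theorem \ref{Tame}.

Now let the universe be $V[G]$, where $V$ satisfies \textsf{CH} and $G$ is
generic for $\mathbb B(\omega_l)$. We may assume that $l\geq1$, since otherwise
\textsf{CH} still holds. As $\mathfrak c<\aleph_\omega$, there is $m\geq l$
with $|\RO(Y)|\leq\omega_m$. In $V[G]$, fix Boolean embeddings
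$e_\xi:\RO(Y_\xi)\longrightarrow\mathbb B(\omega_m)$. In $V$, let $\tp$ be the
function that Proposition \ref{Types} gives for $\kappa=\omega$ and
$\omega_m=(2^\omega)^{+(m-1)}$.

We regard each real $r$ as a code for a matrix
$\langle r(\xi,j)\mid\xi,j<\omega\rangle$ of elements of $\mathbb B(\omega)$.
Every countable set of ordinals in $V[G]$ is covered by a countable set in $V$.
So for each system $A$ we can choose the following objects, all lying in $V$:
injections $s_A:\omega\longrightarrow\omega_m$ and
$t_A:\omega\longrightarrow\omega_l$, and a nice $\mathbb B(\omega)$-name
$\dot r_A$, such that the value $r$ of $(t_A)_*(\dot r_A)$ satisfies
\[
e_\xi(A(\xi,j))=(s_A)_*(r(\xi,j))\quad\text{for all }\xi\text{ and }j.
\]
In $V$, list all triples $(\tp(s),\tp(t),\dot r)$ in order type $\omega_1$. Let
$\delta(A)$ be the index of $(\tp(s_A),\tp(t_A),\dot r_A)$.

For reals $r_0,\dots,r_n$ and injections
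$s_0,\dots,s_n:\omega\longrightarrow\omega_m$, define
$\Phi(r_0,\dots,r_n,s_0,\dots,s_n)\in{}^\omega\omega$ by the recursion that
defines the trace, applied to the elements $(s_i)_*(r_i(\xi,j))$ of
$\mathbb B(\omega_m)$. Its value is $0$ at each $\xi$ where the recursion
cannot be completed. By Lemma \ref{Permutation}, $\Phi$ depends on the $s_i$
only through their overlaps.

Work in $V$. Fix $n+1$ triples, with names $\dot r_0,\dots,\dot r_n$, and fix
values for all the overlaps $E(s_i,s_k)$ and $E(t_i,t_k)$. If some injections
$s_i,t_i$ have these types and overlaps, choose such injections and
$f\in{}^\omega\omega$ with
\[
\Vdash\Phi((t_0)_*(\dot r_0),\dots,(t_n)_*(\dot r_n),s_0,\dots,s_n)\leq^*f.
\]
The same $f$ works for any other injections $s'_i,t'_i$ with these overlaps.
Indeed, replacing the $s_i$ by the $s'_i$ does not change $\Phi$, and Lemma
\ref{Permutation} gives an automorphism of $\mathbb B(\omega_l)$ that sends
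each $(t_i)_*(\dot r_i)$ to $(t'_i)_*(\dot r_i)$.

By Proposition \ref{Types}, for each $\alpha<\omega_1$ the triples of index at
most $\alpha$ produce only countably many functions $f$. Let $f_\alpha$ be a
$\leq^*$-upper bound for them, and let
$H_\alpha(\xi)=\{0,\dots,f_\alpha(\xi)\}$. In $V[G]$, if
$\delta(A_i)\leq\alpha$ for all $i\leq n$, then
$\tr(A_0,\dots,A_n)\leq^*f_\alpha$. So Proposition \ref{Heights} applies with
any non-principal ultrafilter on $\omega$.
\end{proof}

\section{No remote points in small products}\label{SecLower}

Under \textsf{CH}, the space $\omega\times K_{\omega_1}$ has remote points. We
now show that arbitrarily many copies of $K_{\omega_1}$ may be needed. By
Theorem \ref{Criterion} and Lemma \ref{ScaleLength}, it is enough to make
$\cf({}^\kappa\omega/\U)$ and $\cf({}^\kappa\omega_1/\U)$ different for every
$\U$. We use the triple system formed by the triangles of a complete graph,
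which goes back to Erd\H os, Hajnal and Rothschild \cite{EHR}, together with
the Erd\H os-Rado theorem $(2^\mu)^+\rightarrow(\mu^++1)^2_\mu$ (see
\cite{EHMR}).

\begin{lemma}\label{Triangles}
Assume that $2^\mu=\mu^+$. There is $\rho:[\mu^{++}]^3\longrightarrow\mu$ such
that, for every $c:[\mu^{++}]^2\longrightarrow\mu$, some $T\in[\mu^{++}]^3$
satisfies $c(e)<\rho(T)$ for all $e\in[T]^2$.
\end{lemma}

\begin{proof}
Fix injections $g_\gamma:\gamma\longrightarrow\mu^+$ for $\gamma<\mu^{++}$ and
$k_v:v\longrightarrow\mu$ for $v<\mu^+$. Given $\alpha<\beta<\gamma$, write
$\{g_\gamma(\alpha),g_\gamma(\beta)\}=\{u,v\}$ with $u<v$, and let
$\rho(\{\alpha,\beta,\gamma\})=k_v(u)$.

Given $c$, take a homogeneous set $Z\cup\{\gamma\}$, say of color $i$, where
$Z\subseteq\gamma$ has size $\mu^+$. Some $v\in g_\gamma[Z]$ has $\mu$ many
predecessors in $g_\gamma[Z]$. Since $k_v$ is injective, one such predecessor
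$u$ satisfies $k_v(u)>i$. Take
$T=\{g_\gamma^{-1}(u),g_\gamma^{-1}(v),\gamma\}$.
\end{proof}

\begin{lemma}[\textsf{MA}]\label{Generic}
Let $\kappa,\lambda<\mathfrak c$, and let $f_T\in{}^\kappa\omega$ for each
$T\in[\lambda]^3$. There are $x_e\in{}^\kappa\omega$, for $e\in[\lambda]^2$,
such that $\max\{x_e(\xi)\mid e\in[T]^2\}\geq f_T(\xi)$ for all $T$ and $\xi$.
\end{lemma}

\begin{proof}
Let $\mathbb P$ be the set of finite partial functions $p$ from
$[\lambda]^2\times\kappa$ to $\omega$ such that
$\max\{p(e,\xi)\mid e\in[T]^2\}\geq f_T(\xi)$ whenever
$[T]^2\times\{\xi\}\subseteq\dom(p)$. Order it by reverse inclusion. Adding a
pair $(e,\xi)$ to the domain creates finitely many new requirements, and a
large enough value meets them all. So the conditions defined at $(e,\xi)$ are
dense. There are fewer than $\mathfrak c$ of these dense sets, and it suffices
to check that $\mathbb P$ is ccc.

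For $p\in\mathbb P$, choose finite $R_p\subseteq\lambda$ and
$J_p\subseteq\kappa$ with $\dom(p)\subseteq[R_p]^2\times J_p$. Given
uncountably many conditions, we may assume that the $R_p$ form a
$\Delta$-system with root $R$, that the $J_p$ form one with root $J$, and that
all the conditions have the same restriction to $[R]^2\times J$. If $p$ and $q$
are two of them, then $p\cup q$ is a function.

Suppose that $[T]^2\times\{\xi\}\subseteq\dom(p\cup q)$. We show that this set
lies in the domain of one of the two conditions, which proves that
$p\cup q\in\mathbb P$. If $\xi\notin J$, this holds because $\xi$ belongs to
only one of $J_p$ and $J_q$. Let $\xi\in J$. Every pair from $T$ is contained
in $R_p$ or in $R_q$, so $T$ cannot meet both $R_p\setminus R$ and
$R_q\setminus R$. Say that $T\subseteq R_p$. If $e\in[T]^2$ and
$(e,\xi)\in\dom(q)$, then $e\subseteq R$, and so $(e,\xi)\in\dom(p)$.
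\end{proof}

\begin{theorem}\label{Lower}
Let $V$ satisfy \textsf{GCH}, and let $V[G]$ be a ccc extension that satisfies
\textsf{MA}. In $V[G]$, assume that $\kappa^{+3}<\mathfrak c$. For every
ultrafilter $\U$ on $\kappa$:
\begin{enumerate}
\item $\omega_1\leq\cf({}^\kappa\omega_1/\U)\leq\kappa^+$.
\item $\cf({}^\kappa\omega/\U)$ is either $\omega$ or larger than $\kappa^+$.
\end{enumerate}
Consequently, $\kappa\times K_{\omega_1}$ has no remote points.
\end{theorem}

\begin{proof}
Since the extension is ccc, a function from a set of $V$ into an uncountable
regular cardinal is bounded everywhere by such a function from $V$. In $V$
there are at most $\kappa^+$ functions from $\kappa$ to $\omega_1$, which gives
the upper bound in the first point. The lower bound holds because countable
subsets of ${}^\kappa\omega_1$ are bounded.

For the second point, suppose that $\langle f_\alpha\mid\alpha<\mu\rangle$ is
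increasing and cofinal in ${}^\kappa\omega/\U$, where $\mu$ is regular and
$\omega_1\leq\mu\leq\kappa^+$. Apply Lemma \ref{Triangles} in $V$ to get
$\rho$. Since $\mu^{++}<\mathfrak c$, we can apply Lemma \ref{Generic} in
$V[G]$, with $\lambda=\mu^{++}$ and $f_T=f_{\rho(T)}$, to get functions $x_e$.

For each $e$, choose $c(e)<\mu$ with $x_e<_\U f_{c(e)}$. By increasing its
values, we may assume that $c\in V$. Take $T$ with $c(e)<\rho(T)$ for all
$e\in[T]^2$. Then $x_e<_\U f_{\rho(T)}$ for these three pairs $e$, so there is
$\xi$ with $\max\{x_e(\xi)\mid e\in[T]^2\}<f_{\rho(T)}(\xi)$. This contradicts
the choice of the $x_e$.

By Lemma \ref{ScaleLength} there is no $(\kappa,\omega_1)$-scale, and the last
assertion follows from Theorem \ref{Criterion}.
\end{proof}

\begin{corollary}[\textsf{GCH}]\label{Sharp}
\begin{enumerate}
\item For every $\theta$, there is a ccc extension in which
$\kappa\times K_{\omega_1}$ has no remote points for any $\kappa\leq\theta$.
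\item If there is an inaccessible cardinal, there is a ccc extension in which
the least $\kappa$ such that $\kappa\times K_{\omega_1}$ has a remote point is
$2^{\omega_1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first point, force \textsf{MA} and $\mathfrak c=\theta^{+4}$ by the
usual ccc iteration and apply Theorem \ref{Lower}. For the second, force
\textsf{MA} with $\mathfrak c$ equal to the inaccessible. Then
$2^{\omega_1}=\mathfrak c$, and $\kappa^{+3}<\mathfrak c$ for all
$\kappa<\mathfrak c$. Now use Theorems \ref{Lower} and \ref{Main}.
\end{proof}

In the second model, the dense linear orders $\mathbb Q$ and
$\omega_1\times\mathbb Q$ (ordered lexicographically) have no isomorphic
ultrapowers over index sets of size less than $2^{\omega_1}$, because the
cofinalities differ. So the bound $2^{\omega_1}$ that \cite{Shelah} gives for
structures of size $\omega_1$ cannot be lowered there either. For the index set
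$\omega$, such cofinality arguments appear in \cite{GS} and \cite{Goto}.

\section{Open Questions}

The induction in Proposition \ref{Types} stops at $(2^\kappa)^{+\omega}$, and
this is the only reason for the weight restrictions in our results on measures.

\begin{problem}
Does $\mathfrak c\times X$ have a remote point for every space $X$ with a
strictly positive measure?
\end{problem}

\begin{problem}
Does \textsf{CH} imply that every non-pseudocompact space with a strictly
positive measure has a remote point?
\end{problem}

Under \textsf{MA}, if $\mathfrak c=\kappa^+$ then $2^\kappa=\kappa^+$, so
$\kappa\times K_{\omega_1}$ has a remote point. Two cases lie between this
observation and Theorem \ref{Lower}.

\begin{problem}
In the models of Theorem \ref{Lower}, can $\kappa\times K_{\omega_1}$ have a
remote point if $\kappa$ is uncountable and $\mathfrak c$ is $\kappa^{++}$ or
$\kappa^{+3}$?
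\end{problem}

\end{document}
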